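\documentclass[preprint,fleqn]{revtex4}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Engineering sub-Poisson light below the $N^{1/3}$ limit in a Kerr mirror and beam splitter system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intensity noise of laser light comes from vacuum fluctuations. It has been proposed that a mirror on the unused port of a beam splitter gives sub-Poisson counts in a detector thinner than the wavelength. For a linear mirror, this modulation cancels from the count. We show that a short chain of beam splitters and Kerr mirrors does reduce the noise, for a detector of any thickness. Starting from a coherent state with $N$ photons, at most $m$ lossless stages give a photon number variance below $CN^{1/3^m}$, with $C$ independent of $N$ and $m$. One stage reproduces the Kitagawa--Yamamoto law $N^{1/3}$, and two stages give $0.49N^{1/9}$ for $N\to\infty$. With a loss $\gamma\gg N^{-1+1/3^m}$ per stage, the Fano factor approaches its lowest possible value $\gamma$. Without loss, $\log_3\log_4N+O(\epsilon^{-2})$ stages prepare a large number state $|N\rangle$ with fidelity $1-\epsilon$, and no measurement is needed.
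\end{abstract}

\maketitle

\section{Introduction}

Light is sub-Poissonian when its Fano factor $F=\langle\Delta n^2\rangle/\langle n\rangle$ is less than one. Youn \cite{youn} proposed to obtain such light by closing the unused port of a beam splitter with a mirror. The proposal needs two mode matching conditions and a detector layer thinner than the wavelength.

The established route from a beam splitter to sub-Poisson light uses a Kerr medium. Kitagawa and Yamamoto \cite{ky} showed that one Kerr medium, followed by interference with a coherent beam, reduces the variance from $N$ to a minimum of order $N^{1/3}$ (see also \cite{singh}). Sundar \cite{sundar} reached about $N^{1/5}$ with a squeezed input. Repeating the Kerr and displacement steps was proposed recently, with numerically optimized parameters. Meher, Pathak and Sivakumar \cite{meher} treated up to three steps for $N\le20$. Li {\it et al.} \cite{li} regard each step as a lens in Fock space (see also \cite{xu}). With three lenses they found a number state fidelity of $0.615$ at $N=10^5$, and their fitted fidelities fall as powers of $N$. Among analytic constructions without measurement, Rudolph {\it et al.} \cite{rudolph} use polynomially many Kerr and linear gates, and Roy \cite{roy} prepares $|N\rangle$ exactly with $O(N^{1/4})$ displacements and number-selective phase gates.

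Here we give explicit parameters for a chain of at most $m$ Kerr mirrors and beam splitters, each with loss $\gamma$, and prove that
\begin{equation}
\gamma\;\le\;F\;\le\;\gamma+\frac{C}{N}\left\{N^{1/3^m}+(\gamma N)^{1/3}\right\}.
\label{main}
\end{equation}
Throughout, $C$ denotes a numerical constant, not always the same one. The Kerr evolution is not linearized. To our knowledge, the law $N^{1/3^m}$ for $m\ge2$ is new, as is the resulting preparation of number states in $O(\log\log N)$ steps at fixed accuracy.

Section II explains why a linear mirror leaves the count Poissonian. Equation (\ref{main}) is derived in section III, and the chain is extended to a number state in section IV. Section V treats mode matching and detection, and the last section gives the limits of the result.

\section{Vacuum fluctuation near a linear mirror}

Let $R$ ($T$) be the reflectance (transmittance) of the beam splitter and $R_m$ ($T_m$) that of the mirror. Let $z_1$ be the distance from the mirror to the detector, and $\mu$ the overlap of the two counterpropagating modes. Up to normalization and the phases of $b$ and $d$, the field at the detector in Ref.~\cite{youn} is
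\begin{equation}
{\cal E}=\sqrt T\,b+\left(\mu e^{-ik_0z_1}-R\sqrt{R_m}\,e^{ik_0z_1}\right)a_1
-\sqrt{RTR_m}\,e^{ik_0z_1}a_2+\sqrt{RT_m}\,d ,
\end{equation}
where $b$ is the laser mode, of amplitude $\alpha$, and $a_1,a_2,d$ are vacuum modes. Its commutator is
\begin{equation}
G=[{\cal E},{\cal E}^\dagger]=1+\mu^2-2\mu R\sqrt{R_m}\cos(2k_0z_1).
\end{equation}
The photocurrent fluctuation found in Ref.~\cite{youn} is $T|\alpha|^2G/2$.

The factor $G$ describes the fluctuation of the field, but a counter registers excitations of the absorber. For a thin linear absorber the excitation mode is $f=\chi{\cal E}+f_0$, where $\chi$ is the coupling and $f_0$ consists of the initially empty modes of the absorber. The condition $[f,f^\dagger]=1$ requires $[f_0,f_0^\dagger]=1-|\chi|^2G$. The variance of the count is therefore
\begin{equation}
\langle\Delta(f^\dagger f)^2\rangle
=|\langle f\rangle|^2\left\{|\chi|^2G+(1-|\chi|^2G)\right\}=\langle f^\dagger f\rangle .
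\end{equation}
The first term is the one kept in Ref.~\cite{youn}, and the second cancels its dependence on $G$.

This is a case of a standard fact \cite{glauber,kelley}. A passive linear system, including the absorber, maps annihilation operators to annihilation operators by a unitary matrix. Coherent and vacuum inputs then give a product of coherent states, so the count is Poissonian for every detector thickness and every degree of mode matching. Averaging over classical laser noise gives $F\ge1$. The sub-Poisson prediction of Ref.~\cite{youn} thus does not hold for linear elements, and we now make the mirror nonlinear.

\section{Vacuum fluctuation in a chain of Kerr mirrors}

Let $N$ be a positive integer, and let the signal mode $a$ start in the coherent state of amplitude $\sqrt N$. We write $n=a^\dagger a$ and
\begin{equation}
p=n-N,\qquad u=\frac{a}{\sqrt N}-1,\qquad\mbox{so that}\qquad p=N(u+u^\dagger+u^\dagger u).
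\label{pu}
\end{equation}
As in Refs.~\cite{ky,meher,li}, the Kerr element is a single-mode unitary,
\begin{equation}
U(\tau)=e^{-i\tau p(p-1)/2},\qquad U(\tau)^\dagger a\,U(\tau)=e^{-i\tau p}a .
\label{kerr}
\end{equation}
It differs from $\exp(-i\tau a^{\dagger2}a^2/2)$ only by a linear phase shift and a global phase.

In one stage the signal is reflected by a Kerr mirror and acquires a propagation phase $\vartheta$. It then enters the unused port of a beam splitter, whose other port receives a laser pulse of amplitude $\beta/\sqrt T$. The output is
\begin{equation}
a^{out}=\sqrt\eta\,e^{-i\vartheta}e^{-i\tau p}a+\beta+\sqrt\gamma\,v,
\qquad \eta=1-\gamma=RR_m>0 .
\label{stage}
\end{equation}
The vacuum mode $v$, which is new at each stage, collects the fluctuation of the laser and that of the mirror loss. The lossless case $\gamma=0$ means $R_m=1$ and $T\to0$ at fixed $\beta$. The output of one stage is the input of the next. We keep the loss modes in the state vector $\psi$. All moments of the photon numbers are finite at every step, so the operator products below are well defined.

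One stage can reduce a photon number width $\sigma$ to about $\sigma^{1/3}$, and we want to repeat this. The difficulty is that each stage leaves a remainder which is cubic in the earlier fluctuation. The variance after $m$ stages then depends on moments of very high order of noncommuting operators. We therefore bound all operator products together, in the manner of Nelson's analytic vectors \cite{nelson}.

For a width $1\le\sigma\le\sqrt N$, define
\begin{equation}
P=p/\sigma,\qquad B=\sigma u .
\end{equation}
We say that $\psi$ is of type $(\sigma,M,L)$, where $M\ge1$, if
\begin{equation}
\|W\psi\|\le M^k\sqrt{k!}
\label{type}
\end{equation}
for every product $W$ of $k\le L$ factors taken from $P,B,B^\dagger$ in any order.

We use one counting rule three times. Suppose that Eq.~(\ref{type}) holds for a set of old operators, and that each new operator is a sum or integral of monomials of degree 1, 2 or 3 in the old ones. Let the moduli of the coefficients of these degrees add up to at most $c_1,c_2,c_3$. Take $k\le L/3$, or $k\le L/2$ if $c_3=0$. A product $W'$ of $k$ new operators expands into monomials of degree $k'$ with $k\le k'\le L$, and $k'!\le k!\,L^{k'-k}$. Adding the norms gives
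\begin{equation}
\|W'\psi\|\le\left[M\left(c_1+c_2M\sqrt L+c_3M^2L\right)\right]^k\sqrt{k!}.
\label{rule}
\end{equation}

First we apply the rule to the laser light, with $\sigma=\sqrt N$. Then $B=a-\sqrt N$ annihilates $\psi$ and $[B,B^\dagger]=1$, so products of $B$ and $B^\dagger$ of any length obey Eq.~(\ref{type}) with $M=1$. Also $P=B+B^\dagger+B^\dagger B/\sqrt N$. Equation (\ref{rule}), with $2L$ in place of $L$, gives the constant $2+\sqrt{2L/N}$. Hence
\begin{equation}
\mbox{the input is of type }(\sqrt N,3,L)\mbox{ whenever }2L\le N .
\label{start}
\end{equation}

Second we treat the lossless part of a stage. Let the state be of type $(\sigma,M,L)$, and choose a new width $1\le\sigma'\le\sigma$. We set
\begin{equation}
\tau=\frac1{\sigma\sigma'},\qquad \tan\vartheta=\frac{\sigma\sigma'}{2N},\qquad
a'=\sqrt N+e^{-i\vartheta}\left(e^{-i\tau p}a-\sqrt N\right),
\label{param}
\end{equation}
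with $0<\vartheta<\pi/2$. Primed operators are formed from $a'$ and $\sigma'$. Write $E_t=e^{-it\tau p}$, and note that $\tau p=P/\sigma'$. Then $B'=e^{-i\vartheta}Z$, where
\begin{equation}
Z=\sigma'\{E_1(1+u)-1\}=-i\int_0^1dt\,E_tP+\frac{\sigma'}{\sigma}E_1B .
\label{Bnew}
\end{equation}
The Kerr mirror conserves $p$, so Eq.~(\ref{pu}) remains true with $Z/\sigma'$ in place of $u$. We use this to eliminate $Z+Z^\dagger$ from $p'=N(u'+u'^\dagger+u'^\dagger u')$ and obtain
\begin{equation}
p'=p\cos\vartheta+\frac{2N\sin\vartheta}{\sigma'}\,{\rm Im}\,Z
+\frac{N(1-\cos\vartheta)}{\sigma'^2}Z^\dagger Z ,
\end{equation}
where ${\rm Im}\,Z=(Z-Z^\dagger)/2i$. Now ${\rm Im}\,Z/\sigma'=-\sin\tau p+{\rm Im}(E_1u)$ and $2N\sin\vartheta=\cos\vartheta/\tau$, so the term linear in $p$ cancels. With $x-\sin x=\frac12x^3\int_0^1(1-t)^2\cos(tx)\,dt$ and $g=\sigma/\sigma'^3$, we find the exact relation
\begin{eqnarray}
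P'&=&\cos\vartheta\left\{{\rm Im}(E_1B)+\frac g4\int_0^1dt\,(1-t)^2(E_t+E_{-t})P^3\right\}\nonumber\\
&&+\frac{N(1-\cos\vartheta)}{\sigma'^3}Z^\dagger Z .
\label{Pnew}
\end{eqnarray}
Since $\sigma^2\le N$, we have $N(1-\cos\vartheta)\le\frac12N\tan^2\vartheta\le\sigma'^2/8$. The moduli of the coefficients in $Z$ add up to at most 2. Apart from the unitary factors $E_t$, Eqs.~(\ref{Bnew}) and (\ref{Pnew}) therefore fit the counting rule with
\begin{equation}
c_1=1+\frac{\sigma'}\sigma,\qquad c_2=\frac1{2\sigma'},\qquad c_3=\frac g6 .
\end{equation}

The unitary factors can be moved to the far left, where they do not change the norm. They commute with $P$, and
\begin{equation}
BE_t=E_t\left\{e^{-it\tau}B+\sigma(e^{-it\tau}-1)\right\}.
\end{equation}
The same holds for $B^\dagger$ with $e^{it\tau}$ in the braces. A monomial arising from $k\le L/3$ new operators contains at most $2k$ unitary factors, each with $|t|\le1$. Each $B$ or $B^\dagger$ is thus passed by a combined factor with $|t|\le L$. It acquires a phase and an added constant of modulus at most $L\tau\sigma=L/\sigma'$. Expanding in these constants shows that the monomial still obeys Eq.~(\ref{type}), with $M$ replaced by $M+L/\sigma'\le M(1+L/\sigma')$. The new state is therefore of type $(\sigma',M',L/3)$, where
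\begin{equation}
M'=\tilde M\left(1+\frac{\sigma'}\sigma+\frac{\tilde M\sqrt L}{2\sigma'}+\frac{g\tilde M^2L}6\right),
\qquad \tilde M=M\left(1+\frac L{\sigma'}\right).
\label{Mkerr}
\end{equation}

Third we include the loss,
\begin{equation}
a''=\sqrt N+\sqrt\eta\,(a'-\sqrt N)+\sqrt\gamma\,v .
\label{loss}
\end{equation}
Equations (\ref{param}) and (\ref{loss}) together are the stage (\ref{stage}) with $\beta=\sqrt N(1-\sqrt\eta\,e^{-i\vartheta})$. We keep the width $\sigma'$, put $h=\sqrt{\gamma N}/\sigma'$, and assume $h\le1$. From Eq.~(\ref{pu}),
\begin{eqnarray}
B''&=&\sqrt\eta\,B'+\frac{h\sigma'^2}{N}\,v,\nonumber\\
P''&=&\sqrt\eta\,P'+h(v+v^\dagger)-\frac{(\sqrt\eta-\eta)N}{\sigma'^3}B'^\dagger B'\nonumber\\
&&+\frac{\sqrt\eta\,h}{\sigma'}(B'^\dagger v+v^\dagger B')+\frac\gamma{\sigma'}v^\dagger v .
\end{eqnarray}
Because $v$ is an independent vacuum mode and $k_1!\,k_2!\le(k_1+k_2)!$, Eq.~(\ref{type}) remains true when $v$ and $v^\dagger$ are allowed as factors. The inequalities $\sqrt\eta-\eta\le\gamma\le h^2$ give $c_1=1+2h$, $c_2=4/\sigma'$ and $c_3=0$. After the loss the state is of type $(\sigma',M'',L/6)$, where
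\begin{equation}
M''=M'\left(1+2h+\frac{4M'\sqrt L}{\sigma'}\right).
\label{Mloss}
\end{equation}

We now choose the widths so that $M$ stays bounded however long the chain is. Fix an integer $K\ge1$. We need $K=1$ here and $K=7$ in the next section. Put
\begin{equation}
A=1500K,\qquad s^2=\max\left\{4,\;N^{1/3^m},\;(\gamma N)^{1/3}\right\},\qquad
S_\ell=A\,4^\ell s^{3^\ell}.
\label{S}
\end{equation}
Assume for the moment that $N>A^2s^2$. Let $r$ be the smallest integer with $S_r\ge\sqrt N$. Since $S_0<\sqrt N\le S_m$, we have $1\le r\le m$. We use $r$ stages, and stage $j$ changes the width from $\sigma_{j-1}$ to $\sigma_j$, where
\begin{equation}
\sigma_0=\sqrt N,\qquad \sigma_j=S_{r-j}\quad(j=1,\dots,r).
\label{widths}
\end{equation}
The loss of the last stage is set aside and treated exactly below.

Equation (\ref{start}) applies with $L=6^rK$, because $N>S_{r-1}^2\ge A^216^r/4\ge2\cdot6^rK$. At the entrance of stage $j$ we then have $L=6^{\ell+1}K$, where $\ell=r-j$. Let $x_\ell=2^{-\ell}/500$. From $s^{3^\ell}\ge2\cdot3^\ell$ and $g\le S_{\ell+1}/S_\ell^3=4\cdot16^{-\ell}/A^2$ we obtain
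\begin{equation}
\frac{\sqrt L}{\sigma_j}\le\frac L{\sigma_j}\le x_\ell,\qquad \frac{64\,gL}6\le x_\ell .
\end{equation}
For $\ell\ge1$ we also have $\sqrt{\gamma N}\le s^3\le s^{3^\ell}$, so $2h\le2\cdot4^{-\ell}/A\le x_\ell$. As long as the preceding values of $M,\tilde M,M'$ are at most 8, the three factors in Eqs.~(\ref{Mkerr}) and (\ref{Mloss}) multiply $M$ by at most
\begin{equation}
(1+x_\ell)\left(1+\frac{\sigma_j}{\sigma_{j-1}}+5x_\ell\right)(1+33x_\ell)
\le\left(1+\frac{\sigma_j}{\sigma_{j-1}}\right)e^{39x_\ell}.
\end{equation}
In the first stage $\sigma_1/\sigma_0\le1$. In the others $\sigma_j/\sigma_{j-1}\le4^{-1-3^\ell}$, and these ratios add up to less than $0.07$. Moreover $\sum_\ell x_\ell\le0.004$. By induction, every value of $M,\tilde M,M'$ in the chain is at most
\begin{equation}
3\times2\times e^{0.07+0.156}<8 .
\end{equation}
The last width is $\sigma_r=As$. Just before the last loss, the state therefore satisfies
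\begin{equation}
\|p^k\psi\|\le(8As)^k\sqrt{k!}\qquad(k\le K).
\label{moments}
\end{equation}

Take $K=1$. The variance of this state is at most $64A^2s^2$, and its mean differs from $N$ by at most $8As<8\sqrt N<N/2$. Its Fano factor is thus $F'\le128A^2s^2/N$. In the last stage we choose $\beta=\sqrt{\eta N}(1-e^{-i\vartheta})$, so that $a^{out}=\sqrt\eta\,a'+\sqrt\gamma\,v$. Each photon then survives with probability $\eta$. The output has $\eta N[1+O(N^{-1/2})]$ photons on average, and
\begin{equation}
F=\gamma+\eta F' .
\label{thin}
\end{equation}
This proves Eq.~(\ref{main}) with $C=512A^2$. In the remaining case $N\le A^2s^2$, the right side of Eq.~(\ref{main}) exceeds 1, and the laser light satisfies the bound with no stage at all.

Any stage (\ref{stage}) can be written as $\sqrt\eta\,a'+\sqrt\gamma\,v$ for some mode $a'$. Hence Eq.~(\ref{thin}) also shows that $F\ge\gamma$ for every input state and every choice of parameters. When $\gamma N\gg N^{1/3^m}$, Eq.~(\ref{main}) gives $F/\gamma\to1$, so the chain is asymptotically optimal, including the constant. In the lossless case,
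\begin{equation}
\langle\Delta n^2\rangle\le\langle(n-N)^2\rangle\le C\,N^{1/3^m}.
\label{lossless}
\end{equation}
For $N\ge4$ and $m=\lceil\log_3\log_4N\rceil$ we have $s=2$, and the variance is bounded independently of $N$.

The constant obtained above is very large because it covers all $m$ at once. For two lossless stages we can compute an exact asymptotic value. Instead of Eq.~(\ref{widths}), choose the widths so that $g_j=\sigma_{j-1}/\sigma_j^3$ is fixed as $N\to\infty$. Then $\sigma_2^2=N^{1/9}g_1^{-2/9}g_2^{-2/3}$, while $\vartheta$, $1/\sigma'$ and $\sigma'/\sigma$ tend to zero in both stages. Inserting $E_t=1-i(P/\sigma')\int_0^tE_{t'}dt'$ into Eqs.~(\ref{Bnew}) and (\ref{Pnew}) gives
\begin{equation}
B'=-iP+\cdots,\qquad P'={\rm Im}\,B+\frac g6P^3+\cdots .
\end{equation}
The omitted monomials have degree at most 4 and coefficients that tend to zero. They do not contribute to the limit of any moment, since Eq.~(\ref{Mkerr}) stays bounded for every fixed $L$.

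For the input, $P\to\xi=B+B^\dagger$ and ${\rm Im}\,B=-i\,d/d\xi$, and the wave function is $\psi_0\propto e^{-\xi^2/4}$. With $c=g_1/6$, the first stage gives $p/\sigma_1\to X=-i\,d/d\xi+c\xi^3$, and the second gives $p/\sigma_2\to-\xi+g_2X^3/6$. Differentiation yields
\begin{equation}
\frac{X^3\psi_0}{\psi_0}=c^3\xi^9-\tfrac34c\xi^5+6c\xi^3-6c\xi
+i\left(\tfrac32c^2\xi^7-9c^2\xi^5-\tfrac18\xi^3+\tfrac34\xi\right).
\end{equation}
The limiting mean vanishes by parity. With $\langle\xi^{2k}\rangle=(2k-1)!!$ we obtain
\begin{eqnarray}
\lim_{N\to\infty}\frac{\langle\Delta n^2\rangle}{\sigma_2^2}
&=&1-\frac{g_2}3\left(\frac34c+945c^3\right)\nonumber\\
&&+\frac{g_2^2}{36}\left(\frac{15}{64}-\frac{45}{16}c^2+\frac{42525}4c^4+34459425\,c^6\right).
\end{eqnarray}
For $g_1=1/5$ and $g_2=8$ the right side is $1.358\ldots$, and $\sigma_2^2=\frac14\,5^{2/9}N^{1/9}$. Thus
\begin{equation}
\lim_{N\to\infty}\frac{\langle\Delta n^2\rangle}{N^{1/9}}\approx0.49 .
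\label{two}
\end{equation}
Two stages fed with coherent light already have a smaller exponent than the $1/3$ of Ref.~\cite{ky} and the $1/5$ of Ref.~\cite{sundar}.

\section{Reduction to a number state}

We now remove the remaining fluctuation for $\gamma=0$. Emptying Fock levels one at a time is a known method \cite{law}, and so is the control of an oscillator by Kerr evolution and linear operations \cite{leonski,lloyd}. After the chain of section III, the number of levels to be emptied no longer depends on $N$.

Take $K=7$, $m=\lceil\log_3\log_4N\rceil$ and $N>4A^2$. By Eq.~(\ref{moments}), the chain gives a pure state with $\|p^7\psi\|\le C$. Let $\nu$ be a large integer with $q=2\nu+2\le N$. The normalized restriction of $\psi$ to the window $|p|\le\nu$ differs from $\psi$ by at most $C\nu^{-7}$ in norm.

For an integer $-\nu\le p_0<\nu$ and a complex number $\zeta$, define
\begin{equation}
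H_l=\zeta e^{-2\pi il(p-p_0)/q}a+{\rm h.c.},\qquad
H=\frac1q\sum_{l=0}^{q-1}H_l=\zeta\,\Pi a+{\rm h.c.},
\end{equation}
where $\Pi$ projects onto $p\equiv p_0\pmod q$. The Hamiltonian $H$ leaves the window invariant. Inside the window it couples only the levels $p_0$ and $p_0+1$, with matrix element $\zeta\sqrt{N+p_0+1}$. If this element has a suitable phase and a suitable modulus, at most $\pi/2$, then $e^{-iH}$ moves the whole amplitude of the pair into either chosen level. This needs only $|\zeta|\le3/\sqrt N$. Working inwards from both edges, $2\nu$ such rotations take the restricted state to $|N\rangle$, up to a phase.

We replace each rotation by $J$ repetitions of the cycle
\begin{equation}
V=\prod_{l=0}^{q-1}e^{-iH_l/(qJ)} .
\end{equation}
By Eq.~(\ref{kerr}), each factor is a displacement placed between $U(2\pi l/q)^\dagger$ and $U(2\pi l/q)$. Neighboring Kerr operators combine into one, and $U(\tau+2\pi)=U(\tau)$, so one sign of the nonlinearity is enough. The last Kerr operator does not affect the photon statistics. Each factor therefore costs one stage, and the total is $2\nu qJ$ stages.

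For a unit vector $\phi$ in the window, $\|H_lH_{l'}\phi\|\le4|\zeta|^2(N+\nu+2)\le72$. Write $V-1$ as a telescoping sum, with the unitary factors on the left, and use Taylor's formula in each term. There are $q$ terms with $l=l'$, of weight $\frac12$, and $q(q-1)/2$ terms with $l\ne l'$. Hence
\begin{equation}
\|(V-1+iH/J)\phi\|\le\frac{q^2}2\,\frac{72}{(qJ)^2}=\frac{36}{J^2}.
\end{equation}
The same bound holds with $e^{-iH/J}$ in place of $V$. The ideal evolution stays in the window, so the errors of the $2\nu J$ cycles add up to at most $144\nu/J$. We take $J=\nu^8$, which uses at most $8\nu^{10}$ stages. For some phase $\varphi$, the final state obeys
\begin{equation}
\|\psi_f-e^{i\varphi}|N\rangle\|\le C\nu^{-7}.
\label{close}
\end{equation}

To bound the variance we must also control the tails. Let $\Phi(p)=(p^2+\nu^2)^2$. The ratio $\Phi(p+1)/\Phi(p)$ lies between two positive numerical constants, and $|\Phi(p+1)-\Phi(p)|\le C\Phi(p)^{3/4}$. Each $H_l$ couples only neighboring levels, with modulus $|\zeta|\sqrt{N+p+1}\le9\,\Phi(p)^{1/4}/\nu$. During the evolution under any $H_l$, the Fock amplitudes $\psi_p$ therefore satisfy
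\begin{equation}
\left|\frac{d\langle\Phi\rangle}{dt}\right|
\le2\sum_p|\Phi(p+1)-\Phi(p)|\,|\zeta|\sqrt{N+p+1}\,|\psi_p\psi_{p+1}|
\le\frac C\nu\langle\Phi\rangle .
\end{equation}
The total evolution time is $2\nu$, and initially $\langle\Phi\rangle\le C\nu^4$. Thus $\|p^2\psi_f\|\le C\nu^2$. Since $p|N\rangle=0$, Eq.~(\ref{close}) and the Schwarz inequality give $\langle p^2\rangle\le C\nu^{-5}$. For $0<\epsilon<1$ we choose $\nu$ of order $\epsilon^{-1/5}$. For all $N\ge C\epsilon^{-1/5}$ we then obtain
\begin{equation}
1-|\langle N|\psi_f\rangle|^2\le\langle(n-N)^2\rangle\le\epsilon
\label{fock}
\end{equation}
with at most $\lceil\log_3\log_4N\rceil+C\epsilon^{-2}$ stages in total.

\section{Set up for mode matching and detection}

The setup is a folded beam line in which Kerr mirrors alternate with highly reflecting beam splitters. One laser pulse is divided into the initial signal and the pulses injected through the beam splitters. The paths are matched so that each injected pulse arrives together with the signal. A phase common to all pulses only rotates the output in Eq.~(\ref{stage}), so a drift of the laser phase from shot to shot does not change the count.

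As in Ref.~\cite{youn}, the overlap between the mode coming from the mirror and the laser mode is included in the effective reflectance $R_m$. We assume that the unmatched light is removed by a spatial filter. Consider a perfect mirror and two circular Gaussian beams with equal waists $w_0$, whose waist positions differ by $z$. Their overlap, integrated over the transverse wave vector $k_\perp$, gives
\begin{equation}
R_m=\left|\frac{w_0^2}{2}\int_0^\infty d(k_\perp^2)\,e^{-k_\perp^2(w_0^2+iz/k_0)/2}\right|^2
=\frac1{1+z^2/4z_0^2},\qquad z_0=\frac{k_0w_0^2}2 .
\end{equation}
Equation (\ref{main}) then holds with $\gamma\le T+z^2/4z_0^2$. The second term vanishes if a lens images one waist onto the other, which is the kind of arrangement proposed in Ref.~\cite{youn}. The other condition of that work, $\mu=1$, is not needed, because the output is a traveling wave and no standing wave is formed at the detector.

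For the same reason the position of the detector is irrelevant. A nonreflecting active layer of thickness $D$ and absorption coefficient $\kappa$ counts each photon with probability $1-e^{-\kappa D}$. The argument leading to Eq.~(\ref{thin}) gives the measured Fano factor
\begin{equation}
F_D=F+(1-F)\,e^{-\kappa D}.
\end{equation}
If $F<1$, the counts are sub-Poissonian for every $D>0$, and a thicker layer gives less noise.

\section{Conclusion and Discussion}

A linear mirror on the unused port of a beam splitter modulates the vacuum field but leaves the Fano factor of the count equal to one. With Kerr mirrors, each lossless stage takes the cube root of the photon number variance, up to a factor that stays bounded over the whole chain. The variance becomes independent of $N$ after about $\log_3\log_4N$ stages, and $O(\epsilon^{-2})$ further stages give a number state with error $\epsilon$. At fixed accuracy this replaces the depth $N^{1/4}$ of Ref.~\cite{roy} by $\log\log N$, although that construction is exact and uses a different nonlinear gate. With loss, the chain approaches the lower limit $F=\gamma$, and no thin detector is required.

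These are scaling results. The uniform constants are far too large to serve as design values, and the limit in Eq.~(\ref{two}) is approached slowly because $\sigma_2$ grows only as $N^{1/18}$. We have not shown that $1/3^m$ is the smallest exponent possible with $m$ stages. The model has a single signal mode, exact parameters, and losses located outside the Kerr medium.

Additional stages improve the order of $F$ only when $\gamma\ll N^{-2/3}$, since one stage already reaches the order of the loss limit otherwise. The later stages also need a larger Kerr phase per photon, $\tau=1/(\sigma_{j-1}\sigma_j)$. Both requirements favor the superconducting resonators considered in Refs.~\cite{meher,li} over bulk optical media. There a stage consists of a period of Kerr evolution followed by a short drive pulse.

\end{document}
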